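\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Co}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\NN}{\mathsf{NN}}
\newcommand{\X}{\mathsf X}
\newcommand{\p}{\mathsf p}
\newcommand{\q}{\mathsf q}
\newcommand{\ps}{\mathsf p^*}
\DeclareMathOperator{\JS}{JS}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Var}{Var}

\title{Exact minimax rates for density estimation\\ with generative adversarial networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

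\begin{document}
\maketitle

\begin{abstract}
We show that vanilla generative adversarial networks (GANs) built from ReQU networks of bounded depth estimate a $\beta$-H\"older density on $[0,1]^d$ at exactly the minimax rate in Jensen--Shannon divergence. The best previous bound loses a logarithmic factor, needs $\beta>2$, and assumes that the target is the image of the uniform distribution under a smooth non-degenerate map. We remove all three restrictions. For every $\beta>0$, over all $\beta$-H\"older densities bounded below by $\kappa\in[0,1/2]$, the rate is
$\min\{\kappa^{-d/(2\beta+d)}n^{-2\beta/(2\beta+d)},\,n^{-\beta/(\beta+d)}\}$.
This rate and the order of the number of generator weights are both optimal. A sparsity penalty gives the same rate without knowledge of $\beta$ or $\kappa$.
\end{abstract}

\section{Introduction}

Suppose that $X_1,\dots,X_n$ are independent observations from an unknown distribution $P^*$ with density $\ps$ on a space $\X$. A generative adversarial network \citep{goodfellow} estimates $P^*$ by the law $P_g$ of $g(Y)$, where the latent variable $Y$ has a known distribution and $g$ is selected from a class $\G$ of generators. The selection uses a class $\D$ of discriminators $D:\X\to(0,1)$ and independent copies $Y_1,\dots,Y_n$ of $Y$, independent of the data. Put
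\[
L_n(g,D)=\frac1{2n}\sum_{i=1}^n\log D(X_i)+\frac1{2n}\sum_{i=1}^n\log\bigl(1-D(g(Y_i))\bigr),\qquad L(g,D)=\E L_n(g,D).
\]
The \emph{vanilla GAN} estimate is $P_{\widehat g}$, where $\widehat g\in\G$ is any measurable choice with
\begin{equation}\label{gan}
\sup_{D\in\D}L_n(\widehat g,D)\le\inf_{g\in\G}\sup_{D\in\D}L_n(g,D)+\frac1n .
\end{equation}
The supremum of $L(g,D)+\log2$ over all measurable $D$ is the Jensen--Shannon divergence $\JS(P_g,P^*)$, which is therefore the natural loss for \eqref{gan}.

Bounds on this loss with a stochastic term of order $n^{-1/2}$ were given by \citet{liang}, \citet{biau} and \citet{asatryan}. \citet{puchkin} proved an oracle inequality with a term of order $1/n$. For sparse ReQU networks they deduced that, with probability at least $1-\delta$,
\begin{equation}\label{old}
\JS(P_{\widehat g},P^*)\lesssim\Bigl(\frac{\log n}{n}\Bigr)^{2\beta/(2\beta+d)}+\frac{\log(1/\delta)}n ,
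\end{equation}
if $\beta>2$ and $P^*=P_{g^*}$ for a non-degenerate $(1+\beta)$-smooth map $g^*$ of the cube. As far as we know, \eqref{old} is still the best result for this problem. Later studies such as \citet{stephanovitch} and \citet{kunkel} concern weaker losses of Wasserstein type. \citet{wang} reach the minimax Hellinger rate with triangular transport maps, but they maximize a likelihood and assume that $\ps$ is bounded away from zero.

The bound \eqref{old} falls short of the classical theory of density estimation \citep{birge} in three respects. It contains a logarithm, it excludes $\beta\le2$, and it covers only part of the H\"older ball. In particular, it does not allow $\ps$ to vanish. For regression with ReLU networks, logarithms were recently removed by \citet{ou} for Lipschitz functions and by \citet{nagler} for all H\"older classes. They use the fact, seen earlier in \citet{shen}, that a single weight can carry logarithmically many bits. We use the same principle. The adversarial problem has further difficulties, however. The generator must reproduce a density through its Jacobian, even when the transport map is badly conditioned, and a discriminator of comparable size must expose every generator in the class.

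\paragraph*{Contributions.}
\begin{itemize}
\item We prove an oracle inequality (Theorem~\ref{th:oracle}) that needs no condition on the generated densities, depends only logarithmically on the range of the discriminators, and applies when they capture only a fraction of the divergence.
\item For the model and the network classes of \citet{puchkin}, we replace \eqref{old} by the exact rate $n^{-2\beta/(2\beta+d)}$ and extend it to all $\beta>0$ (Theorem~\ref{th:transport}).
\item We obtain the exact rate over the whole H\"older ball, for every $\beta>0$ and uniformly in the lower bound $\kappa\in[0,1/2]$ on the density (Theorem~\ref{th:holder}). Neither the rates nor the size of the generator can be improved in order (Theorem~\ref{th:lower}).
\item A sparsity penalty makes the estimate adaptive at no cost in the rate (Theorem~\ref{th:adapt}). With a different, explicit class of discriminators, all regularity constraints on the generators can be dropped (Theorem~\ref{th:free}).
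\end{itemize}

\section{Preliminaries and notations}

\paragraph*{Divergences.}
We identify distributions with their densities with respect to any dominating measure. Let $\JS(\p,\q)=\frac12\KL(\p,\frac{\p+\q}2)+\frac12\KL(\q,\frac{\p+\q}2)$ and
\[
\Gamma(\p,\q)=\int\frac{(\p-\q)^2}{\p+\q},\qquad h^2(\p,\q)=\int(\sqrt\p-\sqrt\q)^2 .
\]
We have
\begin{equation}\label{div}
\tfrac14\Gamma\le\JS\le\tfrac{\log2}2\,\Gamma,\qquad h^2\le\Gamma\le2h^2 .
\end{equation}
The first pair of inequalities is Lemma 7 of \citet{puchkin}. The second is immediate.

\paragraph*{Smoothness classes.}
Write $I=[0,1]^d$. For $\beta=k+\alpha$ with an integer $k\ge0$ and $\alpha\in(0,1]$, the norm $\|f\|_{\Hc^\beta}$ is the maximum of $\|f\|_{C^k}$ and the $\alpha$-H\"older constants of the derivatives of order $k$. The ball of radius $H$ on $I$ is $\Hc^\beta(H)$. Its elements extend to $\R^d$ with norm at most $CH$, where $C$ depends only on $d$ and $k$.

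A \emph{diffeomorphism} is a $C^1$ bijection $g:I\to I$ whose Jacobi matrix is invertible everywhere. If $Y$ is uniform on $I$, then $P_g$ has the density $\p_g=|\det\nabla g^{-1}|$. We denote by $\Hc^{1+\beta}_\Lambda(H)$ the set of diffeomorphisms $g\in\Hc^{1+\beta}(H)$ for which all singular values of $\nabla g$ lie in $[\Lambda^{-1},\Lambda]$. For such $g$, the identity $\nabla g^{-1}=(\nabla g)^{-1}\circ g^{-1}$ and the chain rule show that $g^{-1}$ is $\Lambda$-Lipschitz and that
\begin{equation}\label{inv}
g^{-1}\in\Hc^{1+\beta}(C),\qquad \p_g\in\Hc^\beta(C),\qquad \Lambda^{-d}\le\p_g\le\Lambda^d,\qquad C=C(d,\beta,H,\Lambda).
\end{equation}

\paragraph*{Neural networks.}
Let $\sigma(t)=(t\vee0)^2$ be the ReQU activation, and let $\sigma_v(x)=\sigma(x-v)$ coordinatewise. For $s\ge2$, the class $\NN(N,s)$ consists of the maps
\[
W_N\circ\sigma_{v_N}\circ W_{N-1}\circ\dots\circ\sigma_{v_1}\circ W_0
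\]
with hidden layers of width $s$, all entries of $W_i$ and $v_i$ in $[-1,1]$, and at most $s$ of these entries non-zero. The input dimension is $d$. The output dimension, $d$ or $1$, will be clear from the context. The identities
\begin{equation}\label{ident}
t^2=\sigma(t)+\sigma(-t),\qquad 4tu=(t+u)^2-(t-u)^2,
\end{equation}
used with $u=1$, give $\NN(N,s)\subset\NN(N+1,4s+8d)$. We will increase depths in this way without comment. The next lemma is standard; compare \citet[Lemma 5]{sh} and \citet[Lemma 2]{puchkin}.

\begin{Lem}\label{lem:entropy}
There is $C=C(d,N)$ such that $\NN(N,s)\subset\Hc^2(s^C)$ and, for $\eta\in(0,1]$, the class $\NN(N,s)$ splits into at most $(s/\eta)^{Cs}$ sets of diameter at most $\eta$ in $L_\infty(I)$.
\end{Lem}

It is convenient to describe networks by circuits. A \emph{circuit} is a finite acyclic graph in which every non-input node computes an affine function of its predecessors, the product of two predecessors, or $\sigma$ of one predecessor. Its \emph{size} is the number of nodes and edges. A network in $\NN(N,s)$ is a circuit of size $O(Ns)$. The converse is as follows.

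\begin{Lem}\label{lem:circuit}
For every $C_0$ there are $N$ and $C$ with the following property. For $K\ge2$, a circuit of size at most $S$, where $S\ge K^{1/4}$, with depth at most $C_0$ and coefficients bounded by $K^{C_0}$, computes a map in $\NN(N,CS)$.
\end{Lem}

Both lemmas are proved in Appendix~\ref{app:nets}.

\section{Vanilla GANs with general classes: an oracle inequality}

In this section the spaces are arbitrary, and $P_g$ may be singular with respect to $P^*$. We assume that the discriminators take values in $[D_{\min},D_{\max}]\subset(0,1)$ and put
\[
B=\log\frac1{D_{\min}\wedge(1-D_{\max})},\qquad
\xi_{g,D}(x,y)=\tfrac12\log\bigl(2D(x)\bigr)+\tfrac12\log\bigl(2-2D(g(y))\bigr).
\]
Let $\mathcal N_n$ be the size of a smallest $1/n$-net of $\{\xi_{g,D}:g\in\G,D\in\D\}$ in the uniform norm, with centres in this set. For $\lambda\in(0,1]$ define
\[
\Delta_\G=\inf_{g\in\G}\JS(P_g,P^*),\qquad
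\Delta_\D(\lambda)=\sup_{g\in\G}\inf_{D\in\D}\bigl[\lambda\JS(P_g,P^*)-\log2-L(g,D)\bigr]_+ .
\]

\begin{Th}\label{th:oracle}
For every $\lambda\in(0,1]$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\sqrt{\JS(P_{\widehat g},P^*)}\le\sqrt{\frac{\Delta_\G+\Delta_\D(\lambda)}\lambda}+\frac{11}\lambda\sqrt{\frac{B\log(2\mathcal N_n/\delta)}n}.
\]
\end{Th}

For $\lambda=1$ this is a sharp oracle inequality with the approximation terms of \citet[Theorem 1]{puchkin}. We follow their plan of combining Bernstein's inequality with the curvature of $L$. Their theorem needs $\p_g$ to be a Lipschitz function of the parameters of $g$, and the factor in front of their $1/n$ term is of order $Be^{2B}$. Here that assumption is absent and the factor is $B$, as in the variance bounds of likelihood theory \citep{bm}. The choice $\lambda<1$ matters for vanishing densities. There the optimal discriminator $\ps/(\ps+\p_g)$ reaches $0$ or $1$, but a discriminator close to $1/2$ still detects a fixed fraction of the divergence.

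If $\G\subset\NN(N_\G,s)$ consists of maps $I\to I$ and $\D\subset\NN(N_\D,s')$, then Lemma~\ref{lem:entropy} gives, for fixed depths and fixed $B$,
\begin{equation}\label{entropy}
\log\mathcal N_n\lesssim(s+s')\log(nss').
\end{equation}

\section{Deep nonparametric density estimation}\label{sec:nonpar}

From now on $\X=I$, the variable $Y$ is uniform on $I$, and $0<D_{\min}<1/2<D_{\max}<1$ are arbitrary fixed numbers. We study two models:
\begin{align*}
\mathcal T(\beta,H,\Lambda)&=\{\p_g:\ g\in\Hc^{1+\beta}_\Lambda(H)\},&&H,\Lambda>1,\\
\mathcal P(\beta,H,\kappa)&=\{\p\in\Hc^\beta(H):\ \p\ge\kappa,\ \textstyle\int\p=1\},&&0\le\kappa\le1/2 .
\end{align*}
The first is the model of \citet{puchkin}. By \eqref{inv}, it is contained in a model of the second kind. Constants hidden in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $d$, $D_{\min}$, $D_{\max}$ and the fixed parameters of the statement. They never depend on $n$, $\delta$, $\kappa$, the resolution $K$, or the particular functions involved.

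\subsection{Towards the rates: three approximation results}

For an integer $K\ge2$ let
\[
S_K=\lceil K^d/\log K\rceil .
\]

\begin{Prop}\label{prop:fun}
Fix $\bar\beta$ and $H$. There are $N$ and $C$ such that, for $0<\beta\le\bar\beta$, $f\in\Hc^\beta(H)$ and $K\ge2$, some $\widetilde f\in\NN(N,CS_K)\cap\Hc^\beta(C)$ satisfies
$\|\widetilde f-f\|_{C^j}\le CK^{j-\beta}$ for all integers $0\le j<\beta$.
\end{Prop}

\citet{belomestny} obtain this accuracy for $\beta>2$ with $O(K^d)$ weights. The logarithmic saving is the counterpart, for ReQU networks and with derivatives, of the results of \citet{shen} and \citet{nagler}. It cancels the logarithm in \eqref{entropy}.

\begin{Prop}\label{prop:gen}
Fix $\bar\beta$, $H$ and $A$. There are $N$ and $C$ such that, for $0<\beta\le\bar\beta$, every density $\p\in\Hc^\beta(H)$ and $K\ge2$, there are a diffeomorphism $g\in\NN(N,CS_K)$ and a function $\q\in\NN(N,CS_K)$ with
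\[
\|\p_g-\p\|_\infty\le CK^{-\beta},\qquad\|\p_g\|_{\Hc^\beta}\le C,\qquad\|\p_g-\q\|_\infty\le K^{-A}.
\]
\end{Prop}

Proposition~\ref{prop:gen} does not follow by applying Proposition~\ref{prop:fun} to a transport map. If $\p$ vanishes at a point of its support, no Lipschitz map generates it. Instead, we approximate $\p$ by a positive spline with a short description, and let the network invert the Knothe--Rosenblatt map of this spline by a search of bounded depth. For earlier uses of triangular maps in this context, with positive densities, see \citet{asatryan}, \citet{wang} and \citet{zech}.

\begin{Prop}\label{prop:dens}
Fix $\alpha\in(0,1]$, $H$, $\Lambda$, $A$, $N_0$ and $C_0$. There are $N$ and $C$ such that, for $K\ge2$ and $g\in\NN(N_0,C_0S_K)\cap\Hc^{1+\alpha}_\Lambda(H)$, some $v\in\NN(N,CS_K)\cap\Hc^\alpha(C)$ satisfies $\|v-\p_g\|_\infty\le CK^{-A}$.
\end{Prop}

Here $A$ is arbitrary although $\p_g$ is only $\alpha$-smooth. This is possible because $v$ contains copies of $g$ and inverts it by a Newton-type iteration. The three propositions are proved in Appendix~\ref{app:approx}.

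\subsection{Exact rates of convergence}

For $\kappa\in[0,1]$ put
\[
R_n(\beta,\kappa)=\min\bigl\{\kappa^{-d/(2\beta+d)}n^{-2\beta/(2\beta+d)},\ n^{-\beta/(\beta+d)}\bigr\}.
\]
We abbreviate $R_n=R_n(\beta,\kappa)$ in the model $\mathcal P$, and $R_n=R_n(\beta,1)=n^{-2\beta/(2\beta+d)}$ in the model $\mathcal T$. The network sizes and the basic class of discriminators are
\[
d_\G=\Bigl\lceil\frac{C_\G\,nR_n}{\log n}\Bigr\rceil,\quad d_\D=\Bigl\lceil\frac{C_\D\,nR_n}{\log n}\Bigr\rceil,\quad
\D_0=\{D\in\NN(N_\D,d_\D):D(I)\subset[D_{\min},D_{\max}]\}.
\]
A list of constants is \emph{large enough} if each exceeds a threshold determined by the fixed parameters and by the constants listed before it. All theorems below hold for $n\ge n_0$, where $n_0$ depends on the same quantities as the hidden constants.

\begin{Th}\label{th:transport}
Let $\beta>0$, $0<\alpha\le\beta\wedge1$, $\Lambda_\G\ge2\Lambda$ and $H_\D\in[1,\infty]$. Take
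\[
\G=\NN(N_\G,d_\G)\cap\Hc^{1+\alpha}_{\Lambda_\G}(H_\G),\qquad\D=\D_0\cap\Hc^\alpha(H_\D),
\]
with constants $H_\G,N_\G,C_\G,N_\D,C_\D$ large enough. For every $\ps\in\mathcal T(\beta,H,\Lambda)$ and $\delta\in(0,1)$, with probability at least $1-\delta$, the estimate \eqref{gan} satisfies
\[
\JS(P_{\widehat g},P^*)\lesssim n^{-2\beta/(2\beta+d)}+\frac{\log(1/\delta)}n .
\]
\end{Th}

For $\alpha=1$ these are the classes in Assumptions AG$'$ and AD$'$ of \citet{puchkin}, where bijectivity of the generators is implicit in the formula for $\p_g$. (The networks we construct are $C^2$ on $I$, so the convention for integer H\"older exponents is immaterial.) Thus the logarithm in \eqref{old} disappears for the same type of estimate, and with fewer weights than the $(n/\log n)^{d/(2\beta+d)}$ used there. Their bound on $\Delta_\D$ uses $(1+\beta)$-smoothness of every generator. Proposition~\ref{prop:dens} makes this unnecessary.

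The next theorem is our main result. It makes no assumption on transport maps and allows $\ps$ to vanish.

\begin{Th}\label{th:holder}
Let $\beta>0$ and $\kappa\in[0,1/2]$. Take $\D=\D_0$ and
\[
\G=\{g\in\NN(N_\G,d_\G):\ g\text{ is a diffeomorphism and }\p_g\in\Hc^\beta(H_\G)\},
\]
with constants $H_\G,N_\G,C_\G,N_\D,C_\D$ large enough. For every $\ps\in\mathcal P(\beta,H,\kappa)$ and $\delta\in(0,1)$, with probability at least $1-\delta$, the estimate \eqref{gan} satisfies
\begin{equation}\label{main}
\JS(P_{\widehat g},P^*)\lesssim R_n(\beta,\kappa)+\frac{\log(1/\delta)}n .
\end{equation}
\end{Th}

Integrating over $\delta$ gives $\E\JS(P_{\widehat g},P^*)\lesssim R_n$ in both theorems. This is best possible, and so is the order of $d_\G$.

\begin{Th}\label{th:lower}
Let $\beta>0$. Let $\mathcal M$ be either $\mathcal T(\beta,H,\Lambda)$, or $\mathcal P(\beta,H,\kappa)$ with $H\ge H_0(\beta,d)$.
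\begin{enumerate}
\item[(a)] Every estimate $\widehat P$, randomized or not, satisfies $\sup_{\ps\in\mathcal M}\E\JS(\widehat P,P^*)\gtrsim R_n$.
\item[(b)] Fix $N$ and $C_0$. If every $\ps\in\mathcal M$ admits $g\in\NN(N,s)$ with $\JS(P_g,P^*)\le C_0R_n$, then $s\gtrsim nR_n/\log n$.
\end{enumerate}
\end{Th}

Part (a) is essentially known. The change of the Hellinger rate in the absence of a lower bound on the density goes back to \citet{birge}, and the case of $\mathcal T$ with $\beta>2$ is Theorem 3 of \citet{puchkin}. We include a proof that covers all $\beta$ and is uniform in $\kappa$.

\subsection{Adaptation and unconstrained generators}

The classes above depend on $\beta$ and $\kappa$. A complexity penalty in the spirit of \citet{bbm}, charged to both players, removes this dependence. For $s\ge2$, let $\G_s$ be the set of diffeomorphisms $g\in\NN(N_\G,s)$ such that $\|\p_g-v\|_\infty\le1/n$ for some $v\in\NN(N_\G,s)$. Let $\D_s$ be the set of $D\in\NN(N_\D,s)$ with $D(I)\subset[D_{\min},D_{\max}]$. Write $|g|$ and $|D|$ for the smallest $s$ with $g\in\G_s$ and $D\in\D_s$, respectively.

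\begin{Th}\label{th:adapt}
Fix $\bar\beta$ and $H$, and let $N_\G,N_\D,\mu_\D,\mu_\G$ be large enough. Let $\widehat g$ minimize
\begin{equation}\label{pen}
\sup_{D\in\D_{n^2}}\Bigl\{L_n(g,D)-\mu_\D\frac{|D|\log n}n\Bigr\}+\mu_\G\frac{|g|\log n}n
\end{equation}
over $g\in\G_n$, up to $1/n$. For all $\beta\in(0,\bar\beta]$, $\kappa\in[0,1/2]$ and $\ps\in\mathcal P(\beta,H,\kappa)$, the bound \eqref{main} holds with probability at least $1-\delta$. The constant does not depend on $\beta$ or $\kappa$.
\end{Th}

Finally, we allow all generators, including non-invertible ones with singular laws. For an integer $M$ and $z\in\{0,\dots,M\}^d$ let
\[
\phi_z(x)=\prod_{i=1}^d(1-|Mx_i-z_i|)_+,\qquad\nu(z)=\int_I\phi_z,\qquad\q_g(z)=\frac{\E\phi_z(g(Y))}{\nu(z)},
\]
and define
\[
D_{g,g'}(x)=\frac12+\frac18\sum_z\phi_z(x)\,\frac{\q_{g'}(z)-\q_g(z)}{\q_{g'}(z)+\q_g(z)+4\eps}.
\]
The idea of indexing tests by pairs of candidates comes from minimum distance estimation \citep{yatracos} and $\rho$-estimation \citep{bbs}.

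\begin{Th}\label{th:free}
Let $\beta>0$ and $\kappa\in[0,1/2]$. Take $\G=\{g\in\NN(N_\G,d_\G):g(I)\subset I\}$ and $\D=\{D_{g,g'}:g,g'\in\G\}$, where $\eps=C_0(nR_n)^{-\beta/d}$, $M=n^m$, and the integers $N_\G,C_\G,C_0,m$ are large enough. For every $\ps\in\mathcal P(\beta,H,\kappa)$, the estimate \eqref{gan} satisfies \eqref{main} with probability at least $1-\delta$.
\end{Th}

\section{Proofs of the main results}

Throughout this section we write $J_g=\JS(P_g,P^*)$, $V=L+\log2$ and $V_n=L_n+\log2$. Thus $V_n(g,D)$ is the average of the variables $\xi_{g,D}(X_i,Y_i)$, and $V(g,D)\le J_g$.

\subsection{Proof of Theorem \ref{th:oracle}}

Put $t=\log(2\mathcal N_n/\delta)$ and $\rho=Bt/n$. Note that $B\ge\log2$ and $t\ge\log2$.

\medskip\noindent\textbf{Step 1: the variance.}
Fix $(g,D)$ and let $f=2D-1$. The function $\upsilon(u)=u-\log(1+u)$ satisfies $\upsilon(u)\ge u^2/4$ on $(-1,1]$. Therefore
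\[
W:=\tfrac12\int\upsilon(f)\,dP^*+\tfrac12\int\upsilon(-f)\,dP_g\ \ge\ \tfrac18\int f^2\,d(P^*+P_g).
\]
The Cauchy--Schwarz inequality and \eqref{div} give
\[
V+W=\tfrac12\int f\,d(P^*-P_g)\le\sqrt{8J_gW}\le W/2+4J_g,
\]
so $W\le2(4J_g-V)$. For $a\ge-B$ we have $a^2\le(2+B)(e^a-1-a)$. This is clear for $a\ge0$, and for $a<0$ it follows from $e^{a}\ge(2+a)/(2-a)$. Apply it with $a=\log(1\pm f)$ and use $2+B\le4B$ and the independence of $X$ and $Y$. This yields
\[
\Var\xi_{g,D}(X,Y)\le2BW\le4B(4J_g-V).
\]

\medskip\noindent\textbf{Step 2: a uniform bound.}
Each $\xi_{g,D}$ takes values in an interval of length $B$. Apply Bernstein's inequality to every element of the net. Passing to the nearest element changes $V_n$, $V$ and the standard deviation by at most $1/n$ each. Hence, with probability at least $1-\delta$, for all $(g,D)$,
\[
|V_n-V|\le\sqrt{8(4J_g-V)\rho}+\frac{2+\sqrt{2t}}n+\frac\rho3\le\sqrt{8(4J_g-V)\rho}+8\rho .
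\]
Write $4J_g-V=3J_g+a$ with $a=J_g-V\ge0$. Since $\sqrt{8a\rho}-a\le2\rho$, we get
\begin{equation}\label{up}
V_n(g,D)\le J_g+5\sqrt{J_g\rho}+10\rho .
\end{equation}
Moreover, for every $\Delta\ge0$,
\begin{equation}\label{low}
V(g,D)\ge\lambda J_g-\Delta\quad\Longrightarrow\quad V_n(g,D)\ge\lambda J_g-\Delta-6\sqrt{J_g\rho}-3\sqrt{\Delta\rho}-8\rho .
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
Bound the right side of \eqref{gan} by \eqref{up} and the left side by \eqref{low}. With $\Delta=\Delta_\G+\Delta_\D(\lambda)$ and $1/n\le3\rho$, we obtain
\[
\lambda J_{\widehat g}\le6\sqrt{J_{\widehat g}\rho}+\Delta+8\sqrt{\Delta\rho}+21\rho\le6\sqrt{J_{\widehat g}\rho}+(\sqrt\Delta+5\sqrt\rho)^2 .
\]
The inequality $\lambda x^2\le ax+b^2$ implies $x\le a/\lambda+b/\sqrt\lambda$, and the theorem follows. \qed

\subsection{Discriminators from approximate densities}

\begin{Lem}\label{lem:witness}
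Let $\p\ge\kappa\ge0$ and $\q$ be densities with respect to a probability measure, and let $\eps>0$. Suppose that functions $u,v,w$ satisfy
\[
|u-\p|\le\eps,\qquad|v-\q|\le\eps,\qquad0<\tau_0\le w\,(\p+\q+2\eps)\le\tau\le1/4 .
\]
Then $D=\frac12+\frac12w(u-v)$ satisfies $|D-\frac12|\le\tau/2$ and
\[
\frac12\int\bigl[\p\log(2D)+\q\log(2-2D)\bigr]\ge\frac{\tau_0}6\JS(\p,\q)-\frac{\eps^2}{\kappa+\eps}.
\]
\end{Lem}

\begin{proof}
Let $a=\p-\q$, $e=u-v-a$ and $f=w(a+e)$. Then $|e|\le2\eps$ and $|f|\le\tau$. Since $\log(1\pm f)\ge\pm f-f^2$, the integrand is at least
\[
fa-f^2(\p+\q)\ge w\bigl[(a+e)a-\tfrac14(a+e)^2\bigr]\ge\tfrac12w(a^2-e^2).
\]
We have $we^2\le\eps^2/(\kappa+\eps)$. Where $\p+\q\ge\eps$, we also have $wa^2\ge\frac{\tau_0}3a^2/(\p+\q)$. The set $\{\p+\q<\eps\}$ contributes at most $\eps$ to $\Gamma(\p,\q)$, and it is empty unless $\kappa<\eps$. Its contribution is thus at most $2\eps^2/(\kappa+\eps)$. It remains to use $\Gamma\ge2\JS$.
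\end{proof}

\begin{Co}\label{co:witness}
Fix $N$, $C_0$ and $\bar\beta$. Let $\beta\le\bar\beta$, $\eps=C_0K^{-\beta}$ and $\ps\ge\kappa$. Suppose that $u,v\in\NN(N,s)$, with $K^{1/4}\le s\le K^{C_0}$, satisfy $\|u-\ps\|_\infty\le\eps$ and $\|v-\p_g\|_\infty\le\eps$. Then there is $D\in\NN(N',Cs)$ with $D(I)\subset[D_{\min},D_{\max}]$ and
\[
V(g,D)\ge\lambda J_g-\eps^2/(\kappa+\eps).
\]
Here $N'$, $C$ and $\lambda>0$ are constants.
\end{Co}

\begin{proof}
The function
\begin{equation}\label{step}
\theta(t)=2\sigma(t)-4\sigma(t-\tfrac12)+2\sigma(t-1)
\end{equation}
is non-decreasing, equals $0$ for $t\le0$, and equals $1$ for $t\ge1$. The quantity $t=u+v+4\eps$ lies between $\ps+\p_g+2\eps$ and three times this value. By Lemma~\ref{lem:entropy}, $t\in[\eps,2^m\eps]$ for some $m=O(\log K)$. On this interval the function
\[
\varrho(t)=\frac1\eps\Bigl(1-\sum_{j=1}^m2^{-j}\,\theta\Bigl(\frac t{2^{j-1}\eps}-1\Bigr)\Bigr)
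\]
satisfies $1/2\le t\varrho(t)\le2$, because $\eps\varrho(t)\in[2^{-j},2^{1-j}]$ for $t/\eps\in[2^{j-1},2^j]$. Let $\tau=\min\{1/4,\,1-2D_{\min},\,2D_{\max}-1\}$. Apply Lemma~\ref{lem:witness} with $w=\tau\varrho(t)/2$ and $\tau_0=\tau/12$. The resulting $D$ is a circuit of size $O(s+m)=O(s)$, and Lemma~\ref{lem:circuit} applies.
\end{proof}

In the remaining proofs, unless stated otherwise, we take
\[
K=\lceil(nR_n)^{1/d}\rceil=\bigl\lceil\min\{(n/\kappa)^{1/(2\beta+d)},\,n^{1/(\beta+d)}\}\bigr\rceil,
\]
with $\kappa=1$ for the model $\mathcal T$. Then $\kappa K^{2\beta+d}+K^{\beta+d}\asymp n$. Uniformly in $\kappa$ and in $\beta\le\bar\beta$, it follows that
\begin{equation}\label{balance}
\log K\asymp\log n,\qquad\frac{K^{-2\beta}}{\kappa+K^{-\beta}}\asymp\frac{K^d}n\asymp\frac{S_K\log n}n\asymp R_n .
\end{equation}
In particular, $d_\G\asymp d_\D\asymp S_K$. We also note that, if $\ps\ge\kappa$ and $\|\p_g-\ps\|_\infty\le\eps$, then
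\begin{equation}\label{bias}
J_g\le\Gamma(\p_g,\ps)\le\min\{\eps,\eps^2/\kappa\}\le2\eps^2/(\kappa+\eps).
\end{equation}

\subsection{Proof of Theorem \ref{th:transport}}

\noindent\textbf{Step 1: bounding $\Delta_\G$.}
Let $\ps=\p_{g^*}$ with $g^*\in\Hc_\Lambda^{1+\beta}(H)$. The derivative of a diffeomorphism maps tangent cones of $I$ onto tangent cones. So $g^*$ preserves the set of points whose cone is a half-space. It permutes the connected components of this set, which are the open facets, and hence also their closures. Opposite facets go to opposite facets, since these are the only disjoint pairs. Composing $g^*$ on the right with a symmetry of the cube does not change $\ps$, so we may assume that $g^*$ maps each facet onto itself.

Apply Proposition~\ref{prop:fun}, with smoothness $1+\beta$, to the coordinates of $g^*$. Then correct the result at the boundary by Lemma~\ref{lem:boundary} of Appendix~\ref{app:approx}. For large $n$ we obtain a diffeomorphism $g\in\NN(N,CS_K)\cap\Hc^{1+\beta}_{2\Lambda}(C)$ with
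\[
\|g-g^*\|_\infty\lesssim K^{-1-\beta},\qquad\|g-g^*\|_{C^1}\lesssim K^{-\beta}.
\]
In particular, $g\in\G$. By \eqref{inv}, for every $y\in I$,
\begin{align*}
|\p_g(g(y))-\ps(g(y))|&\le\bigl||\det\nabla g(y)|^{-1}-|\det\nabla g^*(y)|^{-1}\bigr|+|\ps(g^*(y))-\ps(g(y))|\\
&\lesssim K^{-\beta}+K^{-(1+\beta)(\beta\wedge1)}\lesssim K^{-\beta}.
\end{align*}
Since $\ps\ge\Lambda^{-d}$, \eqref{bias} gives $\Delta_\G\lesssim K^{-2\beta}$.

\medskip\noindent\textbf{Step 2: bounding $\Delta_\D(\lambda)$.}
Let $g\in\G$ be arbitrary. Propositions~\ref{prop:fun} and~\ref{prop:dens} provide networks $u,v\in\Hc^\alpha(C)$, of bounded depth and with $O(S_K)$ weights, that are within $\eps=CK^{-\beta}$ of $\ps$ and $\p_g$, respectively. The function $\ps+\p_g+2\eps$ lies between two positive constants. We may therefore take for $w$ in Lemma~\ref{lem:witness} a small positive constant. If it is small enough, then $D=\frac12+\frac12w(u-v)$ has values in $[D_{\min},D_{\max}]$ and lies in $\Hc^\alpha(1)$. By Lemma~\ref{lem:circuit}, $D\in\D$. Hence $\Delta_\D(\lambda)\lesssim K^{-2\beta}$ for a constant $\lambda>0$.

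\medskip\noindent\textbf{Step 3: conclusion.}
By \eqref{entropy}, $\log\mathcal N_n\lesssim S_K\log n$. Theorem~\ref{th:oracle} and \eqref{balance} give the claim. \qed

\subsection{Proof of Theorem \ref{th:holder}}

Proposition~\ref{prop:gen} gives $g\in\G$ with $\|\p_g-\ps\|_\infty\lesssim K^{-\beta}$. By \eqref{bias} and \eqref{balance}, $\Delta_\G\lesssim R_n$. For an arbitrary $g\in\G$, both $\ps$ and $\p_g$ lie in a fixed ball of $\Hc^\beta$. Proposition~\ref{prop:fun} therefore verifies the hypothesis of Corollary~\ref{co:witness} with $s\asymp S_K$, and so $\Delta_\D(\lambda)\lesssim R_n$ for a constant $\lambda>0$. Finally, $\log\mathcal N_n\lesssim S_K\log n\asymp nR_n$ by \eqref{entropy}. Apply Theorem~\ref{th:oracle}. \qed

\subsection{Proof of Theorem \ref{th:lower}}

\noindent\textbf{Step 1: a family of densities.}
Fix a non-zero $\psi_0\in C_c^\infty((0,1)^d)$ such that $\psi=\partial_1\psi_0$ satisfies $|\psi|\le1$. For $j\in\{0,\dots,K-1\}^d$ let $\psi_j(x)=\psi(2Kx-j)$. These functions have integral zero and are supported in disjoint cubes $U_j$ inside $U=[0,1/2]^d$. Let $\eps=cK^{-\beta}$ with a small constant $c>0$, and put
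\[
\p_\omega=\p_0+\eps\sum_j\omega_j\psi_j,\qquad\omega\in\{0,1\}^{K^d}.
\]
For the model $\mathcal P$, take $\kappa'=\kappa+2\eps$ and $\p_0=\kappa'+(1-\kappa')\p_1$, where $\p_1$ is a fixed smooth density vanishing on $U$. Then $\p_\omega\in\mathcal P(\beta,H_0,\kappa)$ for some $H_0=H_0(\beta,d)$.

For the model $\mathcal T$, take $\p_0=\kappa'=1$. Then $\p_\omega=\det\nabla T_\omega$, where
\[
T_\omega(x)=x+\frac\eps{2K}\sum_j\omega_j\psi_0(2Kx-j)\,e_1 .
\]
This map is a diffeomorphism, and $\|T_\omega-\mathrm{id}\|_{\Hc^{1+\beta}}\le Cc$. Since $T_\omega^{-1}-\mathrm{id}=-(T_\omega-\mathrm{id})\circ T_\omega^{-1}$, \eqref{inv} gives a bound of the same form for the inverse. So $\p_\omega\in\mathcal T(\beta,H,\Lambda)$ for small $c$.

\medskip\noindent\textbf{Step 2: proof of (a).}
We use Assouad's argument. If $\omega$ and $\omega'$ differ only at $j$, then $\zeta=h^2(\p_\omega,\p_{\omega'})\asymp K^{-d}\eps^2/\kappa'$, with constants independent of $c$. By \eqref{balance}, $n\zeta\le1/4$ for small $c$. The total variation distance between the two laws of the sample is then at most $\sqrt{n\zeta}\le1/2$. The contributions of $U_j$ to $h^2(\widehat P,\p_\omega)$ and to $h^2(\widehat P,\p_{\omega'})$ add up to at least $\zeta/2$. Averaging over $\omega$ and summing over $j$, we find that the mean $h^2$-risk is at least $K^d\zeta/8\gtrsim R_n$. Now use \eqref{div}.

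\medskip\noindent\textbf{Step 3: proof of (b).}
Consider the family of Step 1 at another large resolution $K'$, so that $\eps=cK'^{-\beta}$. Suppose that $\JS(P_{g_\omega},\p_\omega)\le J$ with $g_\omega\in\NN(N,s)$ for every $\omega$. By the Varshamov--Gilbert lemma \citep[Lemma 2.9]{tsybakov}, there are at least $2^{K'^d/8}$ vectors $\omega$ with mutual Hamming distances at least $K'^d/8$.

Assume that $s\log(sK')\le c'K'^d$ for a small constant $c'$. Then Lemma~\ref{lem:entropy} gives two of these vectors with $\|g_\omega-g_{\omega'}\|_\infty\le\eps/K'^2$. The function $f=\sum_j(\omega_j-\omega'_j)\psi_j$ is $O(K')$-Lipschitz, so
\[
\int f\,(\p_\omega-\p_{\omega'})\gtrsim\eps,\qquad\Bigl|\int f\,d(P_{g_\omega}-P_{g_{\omega'}})\Bigr|\lesssim\eps/K' .
\]
Let $m=P_{g_\omega}(U)+\int_U\p_\omega$. For any $|f_0|\le\mathbf 1_U$, the Cauchy--Schwarz inequality and \eqref{div} give $|\int f_0\,dP_{g_\omega}-\int f_0\p_\omega|\le2\sqrt{Jm}$. The choice $f_0=\mathbf 1_U$ shows that $m\lesssim\kappa'+J$. The choice $f_0=f$, for both $\omega$ and $\omega'$, then shows that $\eps^2\lesssim J(\kappa'+J)$. As $\kappa'\ge\eps$, we get
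\[
J\gtrsim\eps^2/\kappa'\gtrsim K'^{-2\beta}/(\kappa+K'^{-\beta}).
\]
For $K'=\lfloor aK\rfloor$ with $a\le1$, the last expression is at least of order $a^{-\beta}R_n$. For a small constant $a$ this is incompatible with $J=C_0R_n$. Hence $s\log(sK')>c'K'^d$, which implies $s\gtrsim K^d/\log K$. \qed

\subsection{Proof of Theorem \ref{th:adapt}}

Put $\gamma=(\log n)/n$ and $\gamma'=\log(1/\delta)/n$. Apply Step 2 of the proof of Theorem~\ref{th:oracle} to each pair $(\G_s,\D_{s'})$ with $s\le n$ and $s'\le n^2$, at level $\delta/n^3$. By \eqref{entropy}, with probability at least $1-\delta$, both \eqref{up} and \eqref{low} hold for all $(g,D)$ with
\[
\rho=C_1\bigl((|g|+|D|)\gamma+\gamma'\bigr).
\]
Denote by $F(g)$ the criterion \eqref{pen} plus $\log2$.

Proposition~\ref{prop:gen} with $A=2\bar\beta+d$ gives $\bar g$ with $|\bar g|\lesssim S_K$ and $J_{\bar g}\lesssim R_n$. It lies in $\G_n$ for large $n$, because $K^{-A}\le1/n$ and $S_K\lesssim n/\log n$. By \eqref{up}, $V_n(\bar g,D)\le2J_{\bar g}+17\rho$. If $\mu_\D\ge17C_1$, the penalty absorbs the term containing $|D|$, and $F(\bar g)\lesssim R_n+\gamma'$.

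Next, $1/n\lesssim K^{-\beta}$. Thus Proposition~\ref{prop:fun}, the definition of $\G_s$ and Corollary~\ref{co:witness} give a discriminator $D$ with
\[
|D|\le C_2(|\widehat g|+S_K)\le n^2,\qquad V(\widehat g,D)\ge\lambda J_{\widehat g}-CR_n .
\]
By \eqref{low}, $V_n(\widehat g,D)\ge\lambda J_{\widehat g}/2-2CR_n-C_3\rho$. If $\mu_\G\ge C_1C_3(1+C_2)+C_2\mu_\D$, the penalty absorbs all terms containing $|\widehat g|$. Hence
\[
F(\widehat g)\ge\lambda J_{\widehat g}/2-C'(R_n+S_K\gamma+\gamma').
\]
The inequality $F(\widehat g)\le F(\bar g)+1/n$ and \eqref{balance} finish the proof. \qed

\subsection{Proof of Theorem \ref{th:free}}

\noindent\textbf{Step 1: reduction to the grid.}
Proposition~\ref{prop:gen} gives $\bar g\in\G$ with $\|\p_{\bar g}-\ps\|_\infty\le\eps$, so $\Delta_\G\lesssim R_n$. The function $D_{g,g'}(x)$ takes values in $[3/8,5/8]$. It is Lipschitz with constant $n^{O(1)}$ in $x$, and in $(g,g')$ for the uniform norm. Lemma~\ref{lem:entropy} thus yields $\log\mathcal N_n\lesssim nR_n$.

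The functions $\phi_z$ sum to one on $I$. So $\q_g$ and $\q^*(z)=\int\phi_z\ps/\nu(z)$ are densities with respect to the probability measure $\nu$. Moreover, $\q^*\ge\kappa$ and $|\q_{\bar g}-\q^*|\le\eps$. Use the concavity of the logarithm, and then Lemma~\ref{lem:witness} with $u=\q_{\bar g}$, $v=\q_g$ and $w=\frac14(u+v+4\eps)^{-1}$. This gives
\[
V(g,D_{g,\bar g})\ge\tfrac1{72}\JS(\q_g,\q^*)-\eps^2/(\kappa+\eps).
\]
Let $\Aff(P,Q)=\int\sqrt{dP\,dQ}$, so that $h^2=2-2\Aff$ for probability measures. In view of \eqref{div} and Theorem~\ref{th:oracle}, it suffices to prove that
\begin{equation}\label{resol}
\Aff(\q_g,\q^*)\le\Aff(P_g,P^*)+O(1/n)\qquad\text{for all }g\in\G .
\end{equation}

\medskip\noindent\textbf{Step 2: splitting $P_g$.}
By Lemma~\ref{lem:entropy}, $\|g\|_{\Hc^2}\le\Xi$ with $1\le\Xi=n^{O(1)}$. Choose a negative integer power $\eta$ of $n$ with $\Xi^d\sqrt\eta\le n^{-2}$, and assume that $M\ge\eta^{-2}$. Split $I$ into cubes of side $\eta$. Call a cube \emph{good} if the least singular value of $\nabla g$ at its centre exceeds $\sqrt\eta$, and \emph{bad} otherwise. Write $P_g=P'+P''$ for the contributions of the good and the bad cubes.

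By Taylor's formula, the $2/M$-neighbourhood, in the maximum norm, of the image of a bad cube lies in a box with one side $O(\eta^{3/2})$ and the other sides $O(\Xi\eta)$. The union $E$ of these neighbourhoods has volume $O(\Xi^d\sqrt\eta)=O(n^{-2})$.

On a good cube $Q$, the matrix $\nabla g$ varies by $O(\Xi\eta)$, which is at most $\sqrt\eta/2$ for large $n$. So $g$ is injective on $Q$, with a $2/\sqrt\eta$-Lipschitz inverse. The contribution of $Q$ has a density that is bounded and Lipschitz on $g(Q)$, with constants $n^{O(1)}$. The boundary of $g(Q)$ lies in $g(\partial Q)$, whose $t$-neighbourhood has volume at most $n^{O(1)}t$ for $t\le1$. Summing over $Q$, we see that the density $\p'$ of $P'$ satisfies
\begin{equation}\label{shift}
\|\p'(\cdot+a)-\p'\|_{L_1(\R^d)}\le n^{C}\|a\|,\qquad a\in\R^d,
\end{equation}
where $C$ does not depend on $M$.

\medskip\noindent\textbf{Step 3: proof of \eqref{resol}.}
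Let $\mathcal S$ be the Markov operator on $I$ with the symmetric kernel $\sum_z\phi_z(x)\phi_z(x')/\nu(z)$. This kernel is at most $(2M)^d$ and vanishes if $\|x-x'\|_\infty\ge2/M$. By \eqref{shift} and the smoothness of $\ps$, we have $\|\mathcal S\p'-\p'\|_{L_1}\le n^{-2}$ and $\|\mathcal S\ps-\ps\|_{L_1}\le n^{-2}$ once $m$ is large. Also, $\mathcal SP''$ is concentrated on $E$, and $\mathcal S\ps\le H$.

The Markov kernel $z\mapsto\phi_z/\nu(z)$ sends $\q_g$ and $\q^*$ to $\mathcal SP_g$ and $\mathcal SP^*$, and it cannot decrease the affinity. Therefore
\[
\Aff(\q_g,\q^*)\le\Aff(\mathcal SP',\mathcal SP^*)+\Aff(\mathcal SP'',\mathcal SP^*)\le\Aff(P',P^*)+\frac2n+\sqrt{H\operatorname{vol}(E)} .
\]
Here we used that changing one argument of $\Aff$ by $t$ in $L_1$ changes its value by at most $\sqrt t$. Since $P'\le P_g$, this proves \eqref{resol}. \qed

\section{Conclusion and future directions}

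With $n$ real and $n$ generated observations, vanilla GANs attain the minimax rate over H\"older densities up to a constant factor, for every smoothness and without positivity or transport assumptions. Two limitations remain. First, our results concern approximate global solutions of the minimax problem and say nothing about how to find them. Second, Theorems~\ref{th:transport}, \ref{th:holder} and~\ref{th:adapt} constrain the generators, while the discriminators of Theorem~\ref{th:free} have few free parameters but are not sparse networks. We do not know whether the optimal rate holds for unconstrained generators together with sparse network discriminators of comparable size.

\appendix

\section{Computing with ReQU networks}\label{app:nets}

\subsection{Proof of Lemma \ref{lem:entropy}}

By induction over the layers, all pre-activations are bounded by $s^{O(1)}$ on $I$. On this range, $\sigma$ and $\sigma'$ are bounded and Lipschitz with constants $s^{O(1)}$. A second induction shows that the network and its gradient are Lipschitz in $x$, and that its value is Lipschitz in the weights, all with constants $s^{O(1)}$. There are $s^{O(s)}$ ways to place the non-zero weights. For each of them, split the range of every weight into intervals of length $\eta s^{-C}$. \qed

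\subsection{Proof of Lemma \ref{lem:circuit}}

Treat constant terms as multiples of a node with value $1$. Adding $\lceil K^{1/4}\rceil$ such nodes and squaring a bounded number of times gives a constant $\Xi\ge K^{C_0}$. Replace each affine node by the product of $\Xi$ and a linear node with coefficients in $[-1,1]$. Insert identity nodes so that every edge joins consecutive levels, the two factors of each product are distinct nodes, and all outputs lie on one fixed last level. The depth stays bounded and the size stays $O(S)$.

We represent each node on level $j$ as a combination, with coefficients $\pm1/4$, of four neurons in the $j$-th hidden layer. By \eqref{ident}, we may use the neurons $\sigma(\pm t\pm u)$ for a product $tu$, and $\sigma(\pm t\pm1)$ for a linear node $t$. For a node $\sigma(t)$, or for the node $1=\sigma(1)$, we use four copies of that neuron. All weights and shifts lie in $[-1,1]$, and each node or edge accounts for a bounded number of them. \qed

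\subsection{Comparisons, tables and searches}

Fix the resolution $K\ge2$. A map \emph{has cost $S$} if it agrees on its domain with a circuit of size $O(S)$, depth $O(1)$ and coefficients bounded by $K^{O(1)}$. Costs add when a bounded number of maps are composed, or when any number are evaluated in parallel. We will often use $K^{1/4}\log K\lesssim S_K$. A circuit returns a finite value on every input, so multiplying an unspecified output by an exact zero is harmless. With $\theta$ from \eqref{step}, we have the following operations.

\smallskip\noindent\emph{Comparison.} If $a,b\in\Xi^{-1}\Z$ with $\Xi\le K^{O(1)}$, then $\mathbf 1\{a\le b\}=\theta(\Xi(b-a)+1)$ has cost $1$.

\smallskip\noindent\emph{Table.} A map $T:\{0,\dots,J\}\to\R^m$ with entries bounded by $K^{O(1)}$ has cost $(J+1)m$, because
\[
T(j)=T(0)+\sum_{i=1}^J\bigl(T(i)-T(i-1)\bigr)\mathbf 1\{i\le j\}.
\]
Indices ranging over a box in $\Z^k$ reduce to this case by an affine enumeration.

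\smallskip\noindent\emph{Search.} Suppose that a circuit of cost $S$, possibly with further inputs, computes $\pi(j)=\mathbf 1\{j\le j^*\}$ for $j\in\{0,\dots,J\}$, where $0\le j^*\le J\le K^{O(1)}$. Then $j^*$ has cost $K^{1/4}S$. Indeed, multiply $\pi(j)$ by $\mathbf 1\{j\le J\}$, let $\Xi=\lceil K^{1/4}\rceil$, and start from $j=0$. For $i=\lfloor\log_\Xi(J+1)\rfloor,\dots,0$, replace $j$ by $j+\Xi^i\sum_{m=1}^{\Xi-1}\pi(j+m\Xi^i)$. This determines the digits of $j^*$ in a bounded number of rounds.

\smallskip
In particular, the integer part of a rational number with a given denominator has cost $K^{1/4}$, if the number and the denominator are bounded by $K^{O(1)}$. With the predicate $\theta(8(t-j))$ and a shift of the range, we also get a circuit $\mathrm{fl}$ of cost $K^{1/4}$ such that
\begin{equation}\label{floor}
\mathrm{fl}(t)=\lfloor t\rfloor\quad\text{for all real $|t|\le K^{O(1)}$ with }\operatorname{dist}(t,\Z)\ge1/8 .
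\end{equation}

\subsection{Splines}

Fix an integer $r\ge2$ and put $\ell=r+2$. Let $\mathcal B\in C^r$ be the cardinal B-spline of degree $r+1$, supported on $[0,\ell]$. Let $l_0,\dots,l_r$ be the Lagrange polynomials for the nodes $0,\dots,r$. Define
\[
\varphi(t)=\sum_{j=0}^r\mathcal B(t+j)\,l_j(t+j),\qquad\Phi(x)=\prod_i\varphi(x_i),\qquad
Q_Ma(x)=\sum_{z\in\Z^d}a(z)\,\Phi(Mx-z).
\]
The function $\varphi$ vanishes outside $(-\ell,\ell)$. Hence, for $x\in I$, only indices in $Z_M=\{-\ell,\dots,M+\ell\}^d$ contribute. For a polynomial $P$ of degree at most $r$,
\[
\sum_zP(z)\varphi(t-z)=\sum_i\mathcal B(t-i)\sum_jP(i+j)\,l_j(t-i)=P(t).
\]
Both $\varphi$ and $\Psi(t)=\int_{-\infty}^t\varphi$ are finite rational combinations of the functions $\sigma(t-j)(t-j)^m$ with $j\in\Z$ and $m\ge0$. So they have cost $1$.

\begin{Lem}\label{lem:qi}
Let $0<\gamma\le r$, and let $f$ have $\Hc^\gamma$-norm at most $H$ on $[-\ell/M,1+\ell/M]^d$. If $|a(z)-f(z/M)|\le HM^{-\gamma}$ on $Z_M$, then on $I$
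\[
\|Q_Ma\|_{\Hc^\gamma}\le CH,\qquad\|Q_Ma-f\|_{C^j}\le CHM^{j-\gamma}\quad(0\le j<\gamma),\qquad C=C(d,r).
\]
\end{Lem}

\begin{proof}
Let $k=\lceil\gamma\rceil-1$, and let $P$ be the Taylor polynomial of $f$ of degree $k$ at $x\in I$. Then $Q_Ma-P=\sum_z(a(z)-P(z/M))\Phi(M\cdot-z)$. Near $x$ this sum has a bounded number of non-zero terms, with coefficients $O(HM^{-\gamma})$. Its derivatives of order $j\le k+1$ at $x$ are therefore $O(HM^{j-\gamma})$. For $j\le k$ this is the second claim. For $j=k+1$ it bounds the H\"older quotients of the $k$-th derivatives of $Q_Ma$ at distances up to $1/M$. At larger distances, use the second claim with $j=k$ and the smoothness of $f$.
\end{proof}

\begin{Lem}\label{lem:spline}
If $M\le K^{O(1)}$ and $a:Z_M\to\R$ has cost $S_K$, then $Q_Ma$ has cost $S_K$ on $I$.
\end{Lem}

\begin{proof}
Split the sum according to the residue $c\in\{0,\dots,8\ell-1\}^d$ of $z$ modulo $8\ell$. For a fixed $c$ put
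\[
t_i=\frac{Mx_i-c_i}{8\ell},\qquad z_i=c_i+8\ell\,\mathrm{fl}(t_i+\tfrac12),\qquad\chi_i=\mathrm{fl}(t_i+\tfrac14)-\mathrm{fl}(t_i-\tfrac14).
\]
We claim that the class $c$ contributes exactly $a(z)\prod_i\chi_i\,\varphi(Mx_i-z_i)$, where $a(z)$ is the output of the circuit for $a$. Let $e_i=\operatorname{dist}(t_i,\Z)$ and use \eqref{floor}. If $e_i\le3/8$, then $z_i$ is the point of $c_i+8\ell\Z$ nearest to $Mx_i$. If $e_i\le1/8$, then also $\chi_i=1$. This proves the claim when all $e_i\le1/8$.

If some $e_i>1/8$, the true contribution is zero. So is our expression, since $\varphi(Mx_i-z_i)=0$ for $1/8<e_i\le3/8$, and $\chi_i=0$ for $e_i\ge3/8$.
\end{proof}

The next lemma turns approximate evaluation on a very fine grid into smooth approximation, at no extra cost.

\begin{Lem}\label{lem:smooth}
Let $F\in\Hc^\gamma(H)$ with $0<\gamma\le r$, and let $M\le K^{O(1)}$. Suppose that a map of cost $S_K$ is within $HM^{-\gamma}$ of $F$ on $I\cap(M+2\ell)^{-1}\Z^d$. Then some $\widetilde F\in C^r(I)$ of cost $S_K$ satisfies
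\[
\|\widetilde F\|_{\Hc^\gamma}\le CH,\qquad\|\widetilde F-F\|_{C^j}\le CHM^{-\min\{1,\gamma-j\}}\quad(0\le j<\gamma),\qquad C=C(d,r).
\]
\end{Lem}

\begin{proof}
The coordinatewise affine map $\iota(x)=(Mx+\ell)/(M+2\ell)$ sends $Z_M/M$ onto the given grid. Apply Lemmas~\ref{lem:qi} and~\ref{lem:spline} to $f=F\circ\iota$. Since $\|\iota-\mathrm{id}\|_{C^1}=O(1/M)$, the difference $F\circ\iota-F$ also obeys the stated bound.
\end{proof}

\subsection{Compressed tables}

The next lemma is the source of the logarithmic saving. It combines the encoding of a smooth function by bounded differences \citep{kt} with the tabulation of all short patterns \citep{lupanov}.

\begin{Lem}\label{lem:compress}
Let $a:\Z^d\to\Z$ be bounded by $K^{O(1)}$, and let its $r$-th differences in the last coordinate be bounded by a constant $C_0\ge1$. There is an integer $b\asymp\log K$ such that the map
\[
(z',j)\mapsto\bigl(a(z',jb+m)\bigr)_{m=-\ell}^{b+\ell},\qquad z'\in\{-\ell,\dots,K+\ell\}^{d-1},\quad j\in\Z,\quad|j|\le K/b+\ell,
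\]
has cost $S_K$. Moreover, $a$ has cost $S_K$ on $Z_K$.
\end{Lem}

\begin{proof}
Take $b=\lceil\log K/(4\log(2C_0+1))\rceil$. The displayed vector is the sum of a fixed linear function of its first $r$ entries and a fixed linear function of its sequence of $r$-th differences. There are at most $(2C_0+1)^{b+2\ell+1}=O(K^{1/4})$ such sequences. Number them.

One table, with $O(K^d/b)$ rows of length $r+1$, returns the first $r$ entries and the number of the sequence. A second table, with $O(K^{1/4})$ rows of length $O(b)$, converts this number into the second summand. The total cost is $K^d/b+K^{1/4}b\lesssim S_K$. To evaluate $a(z)$, compute $j=\lfloor z_d/b\rfloor$ and select the entry $m=z_d-jb$ with $O(b)$ comparisons.
\end{proof}

\section{Proofs of the approximation results}\label{app:approx}

By Lemma~\ref{lem:circuit}, it is enough to construct maps of cost $S_K$.

\subsection{Proof of Proposition \ref{prop:fun}}

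Take $r=\lceil\bar\beta\rceil+2$. Extend $f$ to $\R^d$ and let $a(z)=\lfloor K^\beta f(z/K)\rfloor$. An $r$-th difference annihilates the Taylor polynomial of $f$, so the $r$-th differences of $a$ are bounded by a constant. By Lemmas~\ref{lem:compress} and~\ref{lem:spline}, $\widetilde f=K^{-\beta}Q_Ka$ has cost $S_K$. Lemma~\ref{lem:qi} gives the bounds. \qed

\subsection{Correction at the boundary}

\begin{Lem}\label{lem:boundary}
Let $G$ be a diffeomorphism that maps each facet of $I$ onto itself, and let $G^{-1}$ be $\Lambda$-Lipschitz. Let $\widetilde g\in C^1(I,\R^d)$ have cost $S_K$. Then there is $g$ of cost $S_K$ with $\|g-G\|\le C\|\widetilde g-G\|$ in each of the norms $C^j$ and $\Hc^\gamma$, where $C$ depends only on $d$ and the norm. If $\|\widetilde g-G\|_{C^1}\le c/\Lambda$ for a small $c=c(d)$, then $g$ is a diffeomorphism.
\end{Lem}

\begin{proof}
Let $y^{i,t}$ denote $y$ with its $i$-th coordinate replaced by $t$, and put
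\[
g_i(y)=\widetilde g_i(y)-(1-y_i)\,\widetilde g_i(y^{i,0})-y_i\bigl(\widetilde g_i(y^{i,1})-1\bigr).
\]
With $e=\widetilde g-G$, we have $g_i(y)-G_i(y)=e_i(y)-(1-y_i)e_i(y^{i,0})-y_ie_i(y^{i,1})$. This proves the norm bounds and shows that $g_i(y)=G_i(y)=y_i$ when $y_i\in\{0,1\}$.

For small $c$, the map $g-G$ is $1/(2\Lambda)$-Lipschitz. Hence $g$ is injective and $\nabla g$ is invertible. The number $G_i(y)$ is the distance from $G(y)$ to the image of the facet $\{y_i=0\}$, so $G_i(y)\ge y_i/\Lambda$. As $|g_i(y)-G_i(y)|\le y_i/(2\Lambda)$, we get $g_i\ge0$. In the same way $g_i\le1$. Finally, for $x\in I$ the function $g_i-x_i$ is non-positive on $\{y_i=0\}$ and non-negative on $\{y_i=1\}$. By the Poincar\'e--Miranda theorem, $g-x$ has a zero in $I$. Thus $g(I)=I$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gen}}

Let $k=\lceil\bar\beta\rceil$ and $r=k+2$. In this proof, the exponent in $K^C$ never depends on the grid sizes $M$ and $M'$ chosen below.

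\medskip\noindent\textbf{Step 1: a positive spline.}
Extend $\p$ to $\R^d$. Let $a(z)=\lfloor K^\beta\p(z/K)\rfloor+C_1$ and $\widetilde\q=Q_Ka$. By Lemma~\ref{lem:qi}, for a large constant integer $C_1$ we have $1\le\widetilde\q-K^\beta\p\le2C_1$ on $I$. In particular, $\widetilde\q\ge1$. The density $\q=\widetilde\q/\int_I\widetilde\q$ satisfies
\begin{equation}\label{q}
\|\q-\p\|_\infty\lesssim K^{-\beta},\qquad\|\q\|_{\Hc^\beta}\lesssim1 .
\end{equation}
As in the proof of Proposition~\ref{prop:fun}, Lemma~\ref{lem:compress} applies to $a$, and $\q$ has cost $S_K$.

\medskip\noindent\textbf{Step 2: its triangular map.}
Write $x_{<i}=(x_1,\dots,x_{i-1})$ and define
\[
F_i(x_{<i},t)=\int_0^t\int_{[0,1]^{d-i}}\widetilde\q(x_{<i},u,u')\,du'\,du,\qquad T_i(x)=\frac{F_i(x_{<i},x_i)}{F_i(x_{<i},1)} .
\]
The map $T$ is a triangular diffeomorphism that maps each facet onto itself. The product of its diagonal derivatives telescopes to $\det\nabla T=\q$. Since $\widetilde\q\ge1$ and $\|\widetilde\q\|_{C^r}\le K^C$, we have $\|T\|_{C^r}\le K^C$ and $\det\nabla T\ge K^{-C}$. Let $G=T^{-1}$. Differentiating $\nabla G=(\nabla T)^{-1}\circ G$ shows that $\|G\|_{C^r}\le K^C$. Also, $\p_G=\q$.

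\medskip\noindent\textbf{Step 3: evaluating $G$ on a grid.}
Let $M$ and $M'$ be positive integer powers of $K$ with bounded exponents, and let $y\in I\cap(M+2\ell)^{-1}\Z^d$. For $i=1,\dots,d$ in turn, let $x_i$ be the largest $t\in[0,1]\cap\Z/M'$ such that
\begin{equation}\label{pred}
F_i(x_{<i},t)\le y_i\,F_i(x_{<i},1).
\end{equation}
Then $\|T(x)-y\|\le K^C/M'$, and hence $\|x-G(y)\|\le K^C/M'$. Given $M$, choose $M'$ so that this error is at most $M^{-r}$.

We show that $x_i$ has cost $S_K$ as a function of $(x_{<i},y_i)$. The values of $a$ are integers, and $\varphi$ and $\Psi$ are piecewise polynomials with rational coefficients. So both sides of \eqref{pred} are rationals with a fixed common denominator $K^{O(1)}$, and they can be compared exactly. Integrating out the last $d-i$ variables gives
\begin{gather*}
F_i(x_{<i},t)=\sum_{z'\in\Z^{i-1}}\Phi(Kx_{<i}-z')\,A_i(z',t),\\
A_i(z',t)=\frac1K\sum_{m\in\Z}a_i(z',m)\bigl[\Psi(Kt-m)-\Psi(-m)\bigr],
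\end{gather*}
with fixed coefficients $|a_i|\le K^C$ and $a_d=a$. (For $i=1$ the first sum is the single term $A_1(t)$.) Only the indices $z'\in\lfloor Kx_{<i}\rfloor+\{-\ell,\dots,\ell\}^{i-1}$ contribute. Their number is bounded, and they have cost $K^{1/4}$. With $b$ from Lemma~\ref{lem:compress}, put $J=\lceil K/b\rceil$ and $t_j=\min\{jb/K,1\}$ for $0\le j\le J$. We proceed in three stages.

\emph{Locating the block.} A table of cost $K^{i-1}J\lesssim S_K$ returns the vector $(A_i(z',t_j))_{j=0}^J$ for a given $z'$. From a bounded number of such calls, form all the values $F_i(x_{<i},t_j)$. Let $\pi_j$ be the indicator of \eqref{pred} at $t=t_j$. Then $j^*=\sum_{j=1}^{J-1}\pi_j$ satisfies $x_i\in[t_{j^*},t_{j^*+1}]$, and
\[
F_i(x_{<i},t_{j^*})=\sum_{j=1}^{J-1}\pi_j\bigl[F_i(x_{<i},t_j)-F_i(x_{<i},t_{j-1})\bigr].
\]
These operations have cost $J\lesssim S_K$.

\emph{Reading the block.} For the contributing $z'$, read the coefficients $a_i(z',j^*b+m)$ with $-\ell\le m\le b+\ell$. For $i<d$, a plain table of cost $K^i\lesssim S_K$ does this. For $i=d$, use Lemma~\ref{lem:compress}.

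\emph{Searching the block.} For $t\in[t_{j^*},t_{j^*+1}]$,
\[
A_i(z',t)-A_i(z',t_{j^*})=\frac1K\sum_{m=-\ell}^{b+\ell}a_i(z',j^*b+m)\bigl[\Psi(Kt-j^*b-m)-\Psi(-m)\bigr].
\]
Given the quantities already computed, one test of \eqref{pred} and of $t\le1$ therefore has cost $b$. A search over the integers $M'(t-t_{j^*})\in\{0,\dots,M'b/K\}$ finds $x_i$ at cost $K^{1/4}b\lesssim S_K$.

\medskip\noindent\textbf{Step 4: a smooth generator.}
By Step 3, Lemma~\ref{lem:smooth} applies to the coordinates of $G$ with $\gamma=r$ and $H=K^C$. If $M$ is a large enough power of $K$, then Lemmas~\ref{lem:smooth} and~\ref{lem:boundary} give a diffeomorphism $g$ of cost $S_K$ with $\|g-G\|_{C^{k+1}}\le K^C/M$.

Let $U=T\circ g$. Since $T\circ G=\mathrm{id}$ and $\|T\|_{C^{k+2}}\le K^C$, we have $\|U-\mathrm{id}\|_{C^{k+1}}\le K^C/M$. When this is small, $U^{-1}$ is bounded in $C^{k+1}$, so $U^{-1}-\mathrm{id}=-(U-\mathrm{id})\circ U^{-1}$ obeys a bound of the same form. From $g^{-1}=U^{-1}\circ T$ we get
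\[
\p_g=\q\cdot(\det\nabla U^{-1})\circ T,\qquad\text{and hence}\qquad\|\p_g-\q\|_{C^k}\le K^C/M .
\]
Choose $M$ so that the right side is at most $K^{-\max\{A,\bar\beta\}}$. As $\beta\le k$, the proposition follows from \eqref{q}. \qed

\subsection{Proof of Proposition \ref{prop:dens}}

Let $M\ge K$ be a power of $K$, with bounded exponent, such that $M^{-\alpha}\le K^{-A}$. Put $\eta=1/M$. The function
\[
\Pi(t)=\frac{\sigma(t+\eta)-\sigma(t)-\sigma(t-1+\eta)+\sigma(t-1)}{2\eta}
\]
is the average over $[t,t+\eta]$ of the projection onto $[0,1]$. Applied coordinatewise, it maps $\R^d$ into $I$ and satisfies $\|\Pi(t)-y\|\le\|t-y\|+\sqrt d\,\eta$ for $y\in I$.

\medskip\noindent\textbf{Step 1: inverting $g$.}
By \eqref{inv} and Proposition~\ref{prop:fun}, there are maps $u$ and $E$ of cost $S_K$ that are uniformly within $CK^{-\alpha}$ of $g^{-1}$ and $\nabla g^{-1}$, respectively. For $x\in I$ put $y=g^{-1}(x)$ and define
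\[
y_0=\Pi(u(x)),\qquad y_{m+1}=\Pi\bigl(y_m-E(x)(g(y_m)-x)\bigr),\qquad\delta_m=\|y_m-y\|.
\]
We have $g(y_m)-x=\mathsf J_m(y_m-y)$, where $\mathsf J_m$ is the average of $\nabla g$ over the segment from $y$ to $y_m$. Thus $\|\mathsf J_m-\nabla g(y)\|\lesssim\delta_m^\alpha$, and
\[
\delta_{m+1}\le C(K^{-\alpha}+\delta_m^\alpha)\,\delta_m+\sqrt d\,\eta .
\]
Since $\delta_0\lesssim K^{-\alpha}$, induction gives $\delta_m\le C_m(K^{-\alpha-m\alpha^2}+\eta)$. For a bounded $m$ we reach $\delta_m\lesssim\eta$. The map $x\mapsto y_m$ uses a bounded number of copies of $g$, so it has cost $S_K$.

\medskip\noindent\textbf{Step 2: the Jacobian.}
Let $\mathsf J$ be the matrix with columns
\[
\eta^{-1}\bigl[g((1-\eta)y_m+\eta e_i)-g((1-\eta)y_m)\bigr],\qquad i=1,\dots,d,
\]
where $e_i$ are the coordinate vectors. All arguments lie in $I$, and $\|\mathsf J-\nabla g(y)\|\lesssim\eta^\alpha$. With $w=\det E(x)$, we have $|1-w\det\mathsf J|\lesssim K^{-\alpha}$. Put
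\[
v_0(x)=w\sum_{j=0}^{m'-1}(1-w\det\mathsf J)^j .
\]
Then $v_0$ is bounded, and $v_0\det\mathsf J=1-(1-w\det\mathsf J)^{m'}$. For a large bounded $m'$, this gives $|v_0\det\nabla g(y)-1|\lesssim\eta^\alpha$. The sign of $\det\nabla g$ is constant on $I$. So one of the functions $\pm v_0$, both of cost $S_K$, is uniformly within $CM^{-\alpha}$ of $\p_g$.

\medskip\noindent\textbf{Step 3: smoothing.}
By \eqref{inv}, $\p_g\in\Hc^\alpha(C)$. Lemma~\ref{lem:smooth} with $\gamma=\alpha$ gives $v\in\Hc^\alpha(C)$ of cost $S_K$ with $\|v-\p_g\|_\infty\lesssim M^{-\alpha}\le K^{-A}$. \qed

\end{document}
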